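\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsum}{\mathbin{\natural}}
\newcommand{\csum}{\mathbin{\#}}
\newcommand{\glue}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\Int}{int}

\title{Cork twists and 4-sections via connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Islambouli and Naylor that an exotic pair of closed, simply connected 4-manifolds has 4-section diagrams which agree in three cut systems and differ in the fourth by a cork twist. We take the connected sum of a Heegaard diagram with itself, and the cork twist exchanges the two summands. The proof uses no stabilizations, and needs neither the Reidemeister--Singer theorem nor the equivariant disk theorem.
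\end{abstract}

\maketitle

\section{Introduction}

A 4-section cuts a closed 4-manifold into four 1-handlebodies arranged around a surface, and records the manifold as four cut systems on that surface. These decompositions were introduced by Islambouli and Naylor \cite{IslNay}, extending the trisections of Gay and Kirby \cite{GayKir}. They are well suited to cork twists, which relate any two smooth structures on a closed, simply connected 4-manifold by the cork theorem of Curtis, Freedman, Hsiang, and Stong \cite{CFHS} and Matveyev \cite{Mat}. Takahashi \cite{Tak} has since described particular cork twists using relative trisections. The purpose of this paper is to give a simpler proof of the general result, which is \cite[Theorem 6.2]{IslNay} together with an added last sentence.

\begin{restatable*}{theorem}{mainTheorem}
\label{thm:main}
Let $X$ and $X'$ be homeomorphic, non-diffeomorphic 4-manifolds which are smooth, closed, oriented, and simply connected. Then some closed surface $\Sigma$ carries cut systems $C_1,C_2,C_3,C_4,C_4'$ with the following properties:
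\begin{enumerate}
\item $X$ has the 4-section diagram $(\Sigma;C_1,C_2,C_3,C_4)$;
\item $X'$ has the 4-section diagram $(\Sigma;C_1,C_2,C_3,C_4')$;
\item $\Sigma$ lies in the boundary of a cork $(P,\tau)$ in $X$ whose twist is $X'$, and
\[
\tau(\Sigma)=\Sigma,\qquad \tau(C_1)=C_1,\qquad \tau(C_3)=C_3,\qquad \tau(C_4)=C_4'.
\]
\end{enumerate}
Moreover, $(\Sigma;C_1,C_3)$ is the connected sum of two copies of one Heegaard diagram, and $\tau$ exchanges the copies.
\end{restatable*}

The proof in \cite{IslNay} starts from a cork with its involution, and bisects the cork and its complement separately. It then has to make these choices compatible. The two bisections are stabilized until they agree on the boundary, and stabilized again until the twist respects the boundary splitting. This takes the Reidemeister--Singer theorem and stabilization operations for bisections and multisections. Finally, the invariant cut systems are obtained from the equivariant disk theorem of Meeks and Yau \cite{MeeYau}.

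We remove all three of these steps by choosing the Heegaard diagram before the involution. Matveyev first finds a contractible submanifold $A\subset X$ whose replacement by another contractible manifold $A'$ gives $X'$. He then obtains the cork as $A\bsum A'$, with the involution exchanging the summands of its boundary $Y\csum Y$. Between these two stages, we choose a single Heegaard diagram of $Y$ adapted to $A$, $A'$, and their common complement. The sum of this diagram with itself is symmetric by construction.

The proof occupies Sections \ref{sec:bisections} and \ref{sec:corks}. Since (3) implies the cork theorem, some form of that theorem is needed. We use the intermediate form just described (Theorem \ref{thm:replacement}), from which the involutive form quoted in \cite{IslNay} is derived. A reader who takes it from the literature can stop after Section \ref{sec:corks}. For completeness, Section \ref{sec:handles} deduces it from Wall's theorem on the existence of $h$-cobordisms.

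\section{Definitions and existence of bisections}\label{sec:bisections}

Manifolds are smooth and oriented, and corners are rounded without comment. We take the homeomorphism in Theorem \ref{thm:main} to preserve orientation, reorienting $X'$ if necessary. A \emph{$k$-handlebody} is a compact, connected manifold with a handle decomposition having no handles of index greater than $k$, and a \emph{handlebody} is a 3-dimensional 1-handlebody. A \emph{cut system} for a genus $g$ handlebody consists of $g$ disjoint curves on its boundary, bounding disks which cut it into a ball. We write $I=[0,1]$.

\begin{definition}[\cite{IslNay}]
A \emph{4-section} of a closed 4-manifold $X$ is a decomposition into 4-dimensional 1-handlebodies $X_1,\dots,X_4$, indexed mod 4, such that:
\begin{enumerate}
\item $X_1\cap X_3=X_2\cap X_4$ is a closed surface $\Sigma$;
\item $H_i=X_{i-1}\cap X_i$ is a handlebody with boundary $\Sigma$, and $\partial X_i=H_i\cup_\Sigma H_{i+1}$.
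\end{enumerate}
If $C_i$ is a cut system for $H_i$, then $(\Sigma;C_1,C_2,C_3,C_4)$ is a \emph{4-section diagram} for $X$.
\end{definition}

Let $Y$ be a closed, connected 3-manifold. A \emph{filling} of $Y$ is a 4-dimensional 2-handlebody $W$ with an orientation preserving identification $\partial W=Y$. The belt circles of its 2-handles form its \emph{belt link} $L_W\subset Y$. Two fillings $V$ and $W$ determine a closed manifold
\[
\glue{V}{W}=-V\cup_Y W .
\]

\begin{definition}
A link $L$ in the interior of a handlebody $H$ is a \emph{core} of $H$ if $H$ can be built from a tubular neighbourhood $\nu(L)$ by attaching 0- and 1-handles.
\end{definition}

A solid torus is the union of a 0-handle and a 1-handle, so every sublink of a core is a core.

\begin{lemma}\label{lem:core}
For any link $L\subset Y$, there is a Heegaard splitting $Y=H\cup_\Sigma H'$ with $L$ a core of $H$.
\end{lemma}

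\begin{proof}
Build $Y$ from $\nu(L)$ by attaching handles in order of increasing index. Let $H$ be the union of $\nu(L)$ and the 0- and 1-handles, and let $H'$ be the union of the 2- and 3-handles.
\end{proof}

The next lemma extends such a splitting to what is called a \emph{bisection} of a filling. It is the construction of \cite[Lemma 14]{GayKir} and \cite[Theorem 2.5]{IslNay} turned upside down. Working from the boundary inwards is what allows one splitting to serve several fillings.

\begin{lemma}\label{lem:bisection}
Let $W$ be a filling of $Y=H\cup_\Sigma H'$, and suppose that $L_W$ is a core of $H$. Then $W$ is a union of 4-dimensional 1-handlebodies $W_1$ and $W_2$, where $W_1\cap Y=H$, $W_2\cap Y=H'$, and $W_1\cap W_2$ is a properly embedded handlebody with boundary $\Sigma$.
\end{lemma}

\begin{proof}
Upside down, $W$ is built from a collar $Y\times I$ of $Y=Y\times\{0\}$ by attaching 2-handles along $\nu(L_W)\times\{1\}$ and capping off with a 1-handlebody $V$. Set
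\[
W_1=(H\times I)\cup(\text{2-handles}),\qquad W_2=(H'\times I)\cup V .
\]
The piece $W_2$ is $V$ with a collar added along part of its boundary, so $W_2\cong V$. For each solid torus $T$ of $\nu(L_W)$, the corresponding 2-handle cancels the 1-handle of $T\times I$. Since $L_W$ is a core, $W_1$ is therefore built from 4-balls by attaching 0- and 1-handles. Finally, $W_1\cap W_2$ is the result of surgery on $L_W$ in $H\times\{1\}$, together with the collar $\Sigma\times I$. The surgery replaces each $T$ by another solid torus. The result is still built from solid tori by attaching 0- and 1-handles, and so it is a handlebody.
\end{proof}

\section{Corks and connected sums}\label{sec:corks}

In this section, we prove the main theorem. As in \cite{IslNay}, a \emph{cork} $(P,\tau)$ is a compact, contractible 4-manifold $P$ with an involution $\tau$ of $\partial P$. If $P\subset X$, its \emph{twist} is the manifold $(X-\Int P)\cup_\tau P$. We use the cork theorem in the following form.

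\begin{theorem}[\cite{CFHS}, \cite{Mat}, \cite{Kir}, \cite{MelSch}]\label{thm:replacement}
Let $X$ and $X'$ be homeomorphic, closed, simply connected 4-manifolds. Then there are fillings $M$, $A$, and $A'$ of a closed, connected 3-manifold $Y$, with $A$ and $A'$ contractible, such that
\[
\glue{M}{A}\cong X,\qquad \glue{M}{A'}\cong X',\qquad \glue{A}{A}\cong\glue{A}{A'}\cong S^4 .
\]
\end{theorem}

The four diffeomorphisms are the first part of the Theorem in \cite{Mat} and the Fact stated after its proof. The full statement, including that the three pieces are 2-handlebodies, is contained in \cite[Theorem 1.16]{MelSch}, and is established there before the involution is constructed.

\mainTheorem

\begin{proof}
Take $Y$, $M$, $A$, and $A'$ from Theorem \ref{thm:replacement}. After isotoping the handle decompositions, we may assume that the three belt links are disjoint. Lemma \ref{lem:core}, applied to their union, gives a splitting $Y=H_\alpha\cup_{\Sigma_0}H_\gamma$ in which each of them is a core of $H_\alpha$. Choose any cut systems $\alpha$ and $\gamma$ for the two sides.

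We first fix a model for connected sums. Take a small chart $\mathbb{R}^3\subset Y$, centred at a point $p\in\Sigma_0$ and missing the links and the cut systems, in which $H_\alpha=\{z\geq 0\}$. Using a collar, extend it to a chart $\mathbb{R}^3\times[0,\infty)$ in each filling. Given two of the fillings, $V$ and $W$, form $V\bsum W$ from $(V-p)\sqcup(W-p)$ by identifying the punctured charts via the orientation preserving involution
\[
\iota(x,y,z,t)=\frac{(-x,y,z,t)}{x^2+y^2+z^2+t^2}.
\]
All of these sums have the same boundary $Y\csum Y$. Since $\iota$ preserves the sign of $z$, this boundary has a Heegaard splitting $H_1\cup_\Sigma H_3$ with cut systems $C_1$ and $C_3$, where
\[
\Sigma=\Sigma_0\csum\Sigma_0,\quad H_1=H_\alpha\bsum H_\alpha,\quad H_3=H_\gamma\bsum H_\gamma,\quad C_1=\alpha\sqcup\alpha,\quad C_3=\gamma\sqcup\gamma .
\]
Since $\iota^2$ is the identity, exchanging the two copies of $Y-p$ defines an orientation preserving involution $\tau$ of $Y\csum Y$. By construction, $\tau$ preserves each of $\Sigma$, $H_1$, $H_3$, $C_1$, and $C_3$.

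Following Matveyev, let $P=A\bsum A'$ and $Q=M\bsum A$. When two fillings are glued, their half-space charts join to form a copy of $\mathbb{R}^4$, and on these copies $\iota$ defines the ordinary connected sum. Hence
\begin{align*}
\glue{Q}{A\bsum A'}&=\glue{M}{A}\csum\glue{A}{A'}\cong X\csum S^4\cong X,\\
\glue{Q}{A'\bsum A}&=\glue{M}{A'}\csum\glue{A}{A}\cong X'\csum S^4\cong X'.
\end{align*}
Exchanging the summands is a diffeomorphism $A\bsum A'\to A'\bsum A$ which restricts to $\tau$ on the boundary. Thus $X\cong -Q\cup_{\mathrm{id}}P$ and $X'\cong -Q\cup_\tau P$. As $P$ is contractible, $(P,\tau)$ is a cork in $X$ whose twist is $X'$.

A boundary sum amounts to attaching a 1-handle. It follows that $Q$ and $P$ are fillings of $Y\csum Y$ with belt links $L_M\sqcup L_A$ and $L_A\sqcup L_{A'}$, and that each of these links is a core of $H_1=H_\alpha\bsum H_\alpha$. Lemma \ref{lem:bisection} gives bisections $Q=Q_1\cup Q_2$ and $P=P_1\cup P_2$, both extending $H_1\cup_\Sigma H_3$. Let $C_2$ and $C_4$ be cut systems for $Q_1\cap Q_2$ and $P_1\cap P_2$.

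Let $f$ be either $\mathrm{id}$ or $\tau$. Since $f$ preserves $H_1$ and $H_3$, the pieces $Q_1,Q_2,P_2,P_1$ form a 4-section of $-Q\cup_f P$. Read on $\Sigma\subset\partial Q$, its diagram is $(\Sigma;C_1,C_2,C_3,f(C_4))$. Setting $C_4'=\tau(C_4)$ completes the proof.
\end{proof}

\begin{remark}
An involution of a handlebody need not preserve any cut system. For example, the half turn of a solid torus along its core preserves a pair of meridians but no single meridian. The equivariant diagrams of Meier and Scott \cite{MeiSco} accordingly allow redundant curves. This issue does not arise above, where $C_1$ and $C_3$ each have exactly $g(\Sigma)$ curves.
\end{remark}

\section{Handle decompositions and the cork theorem}\label{sec:handles}

In this section, we recall why Theorem \ref{thm:replacement} holds. The argument is that of \cite{CFHS} and \cite{Mat}, as organized by Kirby \cite{Kir}. To control the fundamental groups at both ends at once we use a commutator calculation, similar in spirit to the lemma of Stong recalled in \cite[\S 7]{Kir} and \cite[\S 2]{MelSch}. We need one standard observation.
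\begin{itemize}
\item[$(*)$] A 5-dimensional 2-handlebody is $B^5$ if the attaching circles of its 2-handles represent a free basis for the fundamental group of its 0- and 1-handles.
\end{itemize}
Indeed, 1-handle slides make the basis standard, and homotopic links in a 4-manifold are isotopic, so the handles cancel.

\begin{proof}[Proof of Theorem \ref{thm:replacement}]
By a theorem of Wall \cite{Wal} (see also \cite[\S 2]{Kir}), closed, simply connected 4-manifolds with isomorphic intersection forms are joined by an $h$-cobordism with only 2- and 3-handles. Let $Z$ be the middle level of such a cobordism from $X$ to $X'$. It is simply connected, and it contains the belt spheres $S=S_1\sqcup\dots\sqcup S_n$ of the 2-handles and the attaching spheres $S'=S_1'\sqcup\dots\sqcup S_n'$ of the 3-handles. Surgery on $S$ gives $X$, and surgery on $S'$ gives $X'$. We may assume that $n\geq 1$, that $S$ and $S'$ are transverse, and, after handle slides, that $S_i\cdot S_j'=\delta_{ij}$.

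\smallskip
\emph{A neighbourhood of the spheres.} In each of the $2n$ spheres, choose an embedded star whose arcs join a generic centre to the points of $S\cap S'$ on that sphere. Choose it so that arcs ending on the same sphere of the other family are consecutive around the centre. Build $Z$ from a plumbed neighbourhood of $S\cup S'$ by attaching handles of positive index, with the feet of the 1-handles near the centres. Let $N$ be the union of the plumbing and the 1-handles.

The stars and the cores of the 1-handles form a connected graph $\Gamma$. The complement of each star in its sphere is a disk, so $N$ is a neighbourhood of $\Gamma$ with $2n$ 2-handles attached along null-homotopic curves. Each sphere runs once over its own 2-handle and misses the others. In particular, $\partial N$ is connected, the spheres form a basis of $H_2(N)$, and $F=\pi_1(N)=\pi_1(\Gamma)$ is free. Fix a basis $x_1,\dots,x_m$ of $F$.

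Let $U$ be the result of surgery on $S$ in $N$, which replaces each $S_i\times D^2$ by $B^3\times S^1$. Push $\Gamma$ off $S$, moving the star of $S_i$ into $S_i\times\{1\}$. A neighbourhood of $\Gamma$ together with the $n$ copies of $B^3\times S^1$ is a 1-handlebody with fundamental group $F*\langle y_1,\dots,y_n\rangle$, where $y_i$ is the $i$th circle factor. The rest of $U$ consists of one 2-handle for each $S_j'$. Its attaching circle follows each arc of the star of $S_j'$ in turn: it runs out to a point of some $S_i$, goes around $y_i^{\pm1}$ according to the sign of that point, and returns. By our choice of stars, its relator $r_j$ satisfies
\begin{equation}\label{eq:relator}
r_j\longmapsto \prod_i y_i^{\,S_i\cdot S_j'}=y_j \quad\text{when } x_1,\dots,x_m \text{ are set equal to } 1 .
\end{equation}
The inclusion of $\Gamma$ gives a section $s\colon F\to\pi_1(U)$ of the map $\pi_1(U)=\pi_1(N-S)\to F$. Surgery on $S'$ gives $U'$ and $s'$ with the same properties.

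\smallskip
\emph{Choosing 2-handles.} Let $G=\pi_1(\partial N)=\pi_1(N-(S\cup S'))$. Let $K$, $K'$, and $R$ be the normal subgroups generated by the meridians of $S$, the meridians of $S'$, and the attaching circles of the 2-handles of $Z$ outside $N$, respectively. Then
\[
\pi_1(U)=G/K',\qquad \pi_1(U')=G/K,\qquad F=G/KK',\qquad \pi_1(Z-\Int N)=G/R .
\]
The intersection matrix of the $2n$ spheres is unimodular, so the first map in the exact sequence
\[
H_2(Z)\to H^2(N)\to H_1(Z-\Int N)\to 0
\]
is onto. Hence $G/R$ is perfect. Since $G/RK'=\pi_1(X)$ and $G/RK=\pi_1(X')$ are trivial, both $K$ and $K'$ map onto $G/R$. Therefore $[K,K']$ maps onto $G/R$, and so does the larger group $K\cap K'$.

For each $k$, the elements $s(x_k)\in G/K'$ and $s'(x_k)\in G/K$ agree in $G/KK'$, so they have a common lift $g_k\in G$. After multiplying by an element of $K\cap K'$, we may assume that $g_k\in R$. Introduce $m$ cancelling pairs of 2- and 3-handles in $Z-\Int N$, and slide the $k$th new 2-handle over the old ones until its attaching circle represents $g_k$. Attach these $m$ handles to $N$, $U$, and $U'$, and call the results $N^+$, $A$, and $A'$. Set $Y=\partial N^+$ and $M=-(Z-\Int N^+)$. The manifold $M$ is built on $Y$ with handles of index at least 2, so upside down it is a 2-handlebody. Thus $M$, $A$, and $A'$ are fillings of $Y$, with $\glue{M}{A}\cong X$ and $\glue{M}{A'}\cong X'$.

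\smallskip
\emph{Recognizing the 4-spheres.} The relators of $A$ are $r_1,\dots,r_n$ and $m$ further words, which equal $x_1,\dots,x_m$ modulo the $r_j$. Sliding over the first $n$ 2-handles turns these words into $x_1,\dots,x_m$. By \eqref{eq:relator}, further slides turn each $r_j$ into $y_j$. So $A\times I\cong B^5$ by $(*)$, and likewise $A'\times I\cong B^5$. Hence $A$ and $A'$ are contractible, and $\glue{A}{A}\cong\partial(A\times I)\cong S^4$.

Finally, $\glue{A}{A'}$ bounds the manifold obtained from $N^+\times I$ by attaching 3-handles along $S\times\{0\}$ and $S'\times\{1\}$. These cancel the $2n$ 2-handles of $N\times I$, because each sphere runs once over its own 2-handle and misses all others. What remains is a 1-handlebody with fundamental group $F$, with $m$ 2-handles attached along $x_1,\dots,x_m$. This is $B^5$ by $(*)$, and so $\glue{A}{A'}\cong S^4$.
\end{proof}

\end{document}
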